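\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}\def\N{\mathbb N}\def\T{\mathbb T}
\def\P{\mathbb P}\def\E{\mathbb E}\def\cT{\mathcal T}
\def\b{\mathsf b}\def\W{\mathsf W}\def\rob{\mathfrak r}
\def\eps{\varepsilon}\def\tO{\tilde O}
\DeclareMathOperator{\cp}{cap}\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\lcap}{lcap}\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{Torsional rigidity for regions with a Brownian boundary\\
on a closed manifold: strong law and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed $m$-dimensional Riemannian manifold of unit volume, and let $\cT(t,r)$ be the torsional rigidity of the complement of a Wiener sausage of duration $t$ and radius $r$ in $M$. Van den Berg, Bolthausen and den Hollander studied the mean of $\cT(t,r)$ on the flat torus. They conjectured that their results extend to every $M$, and that a strong law of large numbers holds for $m\geq3$. We prove both conjectures. For $m\geq3$ the strong law holds simultaneously for all radii, however small, up to a narrow band above which $\cT(t,r)$ vanishes, and we give a necessary and sufficient condition on $r$ for the weak law. For $m=2$ we replace the known order of magnitude of the mean by its exact asymptotics. For the bare path on the three-dimensional torus we show that the relative error in the strong law is of order $1/t$ in distribution, and we identify its non-Gaussian limit.
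\end{abstract}

\section{Background, main results and discussion}

We fix the setting in Section~\ref{s11} and recall the known results in Section~\ref{s12}. The theorems are stated in Section~\ref{s13} and discussed in Section~\ref{s14}. Section~\ref{s15} describes the method.

\subsection{Background on torsional rigidity}\label{s11}

Throughout, $M$ is a smooth compact connected Riemannian manifold without boundary, of dimension $m\geq2$ and volume $1$. We write $d$ for the distance, $B(x,R)$ for closed balls, and $0<\mu_1\leq\mu_2\leq\dots$ for the non-zero eigenvalues of $-\Delta$. Brownian motion $\beta$ has generator $\Delta$. Its law is $\P_x$ when it starts at $x$, and $\P_M$ when its starting point is uniform.

The \emph{torsional rigidity} $\cT(\Omega)$ of an open set $\Omega$ is the integral of the solution $f\in H^1_0(\Omega)$ of $-\Delta f=1$. If $K$ is compact and $T_K=\inf\{s\geq0\colon\beta(s)\in K\}$, then
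\begin{equation}\label{tors}
\cT(M\setminus K)=\int_0^\infty\P_M(T_K>s)\,ds.
\end{equation}

\subsection{The complement of a Wiener sausage}\label{s12}

Let $\beta$ start at a fixed point $o$, and let $W_r[a,b]$ be the closed $r$-neighbourhood of $\beta[a,b]$. We study
\[
\cT(t,r)=\cT\big(M\setminus W_r[0,t]\big),\qquad \spadesuit(t,r)=\E_o\,\cT(t,r).
\]
A radius is \emph{admissible} if $r>0$, or if $r=0$ and $m\leq3$.

Let $\b$ be Brownian motion in $\R^m$ started at $0$, with sausage $\W_r$. For $m\geq3$, let $\cp$ be the Newtonian capacity for the kernel $|x|^{2-m}/\kappa_m$, where $\kappa_m=4\pi^{m/2}/\Gamma(\frac{m-2}2)$ is the capacity of the unit ball. Put
\[
A=2\,\E\big[(\cp\b[0,1])^{-2}\big]\quad(m=3),\qquad
c_m=\lim_{s\to\infty}s^{-1}\E\cp\W_1[0,s]\quad(m\geq5).
\]
Van den Berg, Bolthausen and den Hollander \cite{BBH} showed that these constants are finite and positive. For the flat torus $M=\T^m$ they obtained the following results as $t\to\infty$.
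\begin{itemize}
\item If $m=2$, then $\spadesuit(t,0)\asymp t^{1/4}e^{-4\sqrt{\pi t}}$.
\item If $m=3$, then $\spadesuit(t,0)\sim At^{-2}$.
\item If $m\geq4$, then they give the asymptotics of $\spadesuit(t,r)$ when $tr^{m-2}\to0$ and $r$ is large enough to make $\spadesuit(t,r)=o(\log^{-3}t)$.
\end{itemize}
After their Theorem~3 they conjecture that analogous statements hold on every $M$, and that $\cT$ obeys a strong law for $m\geq3$. We are not aware of published progress on either conjecture.

\subsection{Asymptotic behaviour of the torsional rigidity}\label{s13}

Let $G$ be the Green function of $-\Delta$ on $M$ with mean zero. For $m=2$, let $\rob(x)=\lim_{y\to x}[G(x,y)+\frac1{2\pi}\log d(x,y)]$ be the Robin function, and let $\lcap$ be the logarithmic capacity, normalised to be the radius on discs.

\begin{theorem}\label{th1}
If $m=2$, then as $t\to\infty$,
\[
\spadesuit(t,0)=[1+o(1)]\,\sqrt2\,\pi^{3/4}\,\E\big[(\lcap\b[0,1])^{-2}\big]
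\Big(\int_Me^{4\pi\rob(x)}dx\Big)\,t^{1/4}e^{-4\sqrt{\pi t}}.
\]
\end{theorem}

For $m\geq3$ a single Euclidean function describes all regimes. Put
\[
\Phi(t,r)=\int_0^\infty\E\,e^{-t\cp\W_r[0,s]}\,ds,\qquad u=u(t,r)=\kappa_m t\,r^{m-2}.
\]
By scaling, $t^{2/(m-2)}\Phi(t,r)$ depends only on $u$, and $\Phi(t,0)=At^{-2}$ for $m=3$. We write $w$ for the mean width of a compact subset of $\R^m$.

\begin{theorem}\label{th2}
If $m\geq3$, then $\spadesuit(t,r)=[1+o(1)]\,\Phi(t,r)$ as $t\to\infty$, uniformly over all admissible $r$ with $u\leq\log^2t$. Moreover,
\begin{align*}
\Phi(t,r)&\sim\begin{cases}At^{-2},&m=3,\\ \log(1/u)/(8\pi^2t),&m=4,\\ 1/(c_mt\,r^{m-4}),&m\geq5,\end{cases}&&u\downarrow0,\\
\Phi(t,r)&\sim\frac8{(m-2)^2}\,\E\big[w(\b[0,1])^{-2}\big]\,\Big(\frac ru\Big)^2e^{-u},&&u\to\infty.
\end{align*}
\end{theorem}

Our main result is the law of large numbers and its range of validity. Let
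\[
u_*=u_*(t)=\frac m{m-2}\big[\log t+(m-3)\log\log t\big].
\]

\begin{theorem}\label{th3}
Let $m\geq3$.\\
(a) $\P_o$-almost surely,
\[
\lim_{t\to\infty}\ \sup\Big\{\Big|\frac{\cT(t,r)}{\Phi(t,r)}-1\Big|\colon\ r\text{ admissible},\ u\leq u_*-3\log\log t\Big\}=0.
\]
In particular, $t^2\,\cT(t,0)\to A$ almost surely when $m=3$.\\
(b) $\P_o$-almost surely, for all large $t$, $\cT(t,r)=0$ whenever $u\geq u_*+3\log\log t$.\\
(c) For any admissible $r=r(t)$, the ratio $\cT(t,r)/\Phi(t,r)$ tends to $1$ in probability if and only if $u_*-u\to\infty$. In that case it also converges in $L^2$.
\end{theorem}

On $\T^3$ we can go one order further. Here put $\rob=\lim_{y\to x}[G(x,y)-1/(4\pi d(x,y))]$ and $Z=\sum_j\mu_j^{-2}<\infty$.

\begin{theorem}\label{th4}
If $M=\T^3$, then as $t\to\infty$,
\[
\spadesuit(t,0)=At^{-2}+6\rob At^{-3}+t^{-4}O(\log^Ct),\qquad \Var\cT(t,0)\sim72A^2Z\,t^{-6},
\]
and, with independent standard normal variables $\xi_j$,
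\[
t\Big(\frac{t^2\,\cT(t,0)}A-1\Big)\Longrightarrow6\rob+6\sum_{j\geq1}\frac{\xi_j^2-1}{\mu_j}.
\]
\end{theorem}

\subsection{Discussion}\label{s14}

\step1 Theorems~\ref{th1}--\ref{th3} settle the two conjectures of Section~\ref{s12}. They also remove both restrictions on $r$ in \cite[Theorem~3]{BBH}. In particular, they cover the very thin sausages for which $\spadesuit$ diverges, a case left open there. The geometry of $M$ affects the leading order only for $m=2$.

\step2 For $m\geq4$ the formula in \cite[Theorem~3]{BBH} has an extra factor $1/\kappa_m$, which should be deleted. It arises in Section~5.1 of that paper, where the definition of $A_\delta$ omits the factor $\kappa_m^{-1}$ that is present for $m=3$.

\step3 The law of large numbers for $\cp\W_1[0,s]$ in $\R^4$ is due to Asselah, Schapira and Sousi \cite{ASS1}. We need a version on $M$, and we derive the constant $8\pi^2$ independently in Lemma~\ref{thin}. It corresponds to the lattice constant $\pi^2/8$ of \cite{ASS2}, and to $2\pi^2$ in the normalisation of \cite{ASS1}, although the arXiv version of \cite{ASS1} states a different value.

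\step4 The leading term of $u_*$ is the covering threshold of Dembo, Peres and Rosen \cite{DPR}; see \cite{GdH} for large deviations on $\T^m$. Theorem~\ref{th3}(c) says that $\cT$ is concentrated until $u$ comes within a bounded distance of $u_*$. We do not claim that the constant $3$ in (a) and (b) is optimal.

\step5 Theorem~\ref{th4} has a simple heuristic explanation. On large scales the occupation density of $\beta$ is $t+\sqrt t\,X$, with $X$ a Gaussian free field of mean zero. In $\int A(t+\sqrt t\,X)^{-2}$ the linear term vanishes, which leaves the Wick square of $X$. Fluctuations of a related quantity, the size of the vacant set on a discrete torus, are studied in \cite{DK}. We prove Theorem~\ref{th4} only on $\T^3$, and for $m=2$ we treat only the mean.

\subsection{Sketch and outline}\label{s15}

Let $\tilde\beta$ be a second, independent Brownian motion with sausage $\tilde W_r$, and put $q(K)=\P_o(T_K>t)$. As in \cite{BBH}, we start from
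\begin{equation}\label{swap}
\spadesuit(t,r)=\int_0^\infty Q_M(s)\,ds,\qquad Q_x(s)=\tilde\E_x\,q\big(\tilde W_r[0,s]\big),
\end{equation}
where $Q_M$ is the average of $Q_x$ over $x$. In place of counting excursions, we use a spectral estimate for $q(K)$ that holds for sets of small capacity and arbitrary diameter. It therefore applies to long sausages, and to unions of two sausages, which gives the variance.

Section~\ref{ana} contains this estimate, and Section~\ref{saus} studies the capacity of a sausage in $M$. Theorems~\ref{th1}--\ref{th4} are proved in Sections~\ref{p1}--\ref{p4}. The positive constants $c,C,\gamma$ depend only on $M$ and may change from line to line. The letter $\gamma$ denotes a small exponent.

\section{Analytical facts}\label{ana}

\subsection{Heat kernel and capacity}

This subsection lists standard facts; see \cite{Gr,Hsu,FOT,PS}. The heat kernel satisfies
\[
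p(x,y;s)\leq C(s\wedge1)^{-m/2}e^{-cd(x,y)^2/s},\qquad |p(x,y;s)-1|\leq Ce^{-\mu_1s}\quad(s\geq1),
\]
and $p(x,x;s)=(4\pi s)^{-m/2}[1+O(s)]$ for $s\leq2$. For $s\leq1$ and $k\in\N$,
\begin{equation}\label{diam}
\P_x(\diam\beta[0,s]>R)\leq Ce^{-cR^2/s},\qquad \P_x\big(\diam\beta[0,s]\leq c\sqrt{s/k}\big)\leq2^{-k}.
\end{equation}
The second bound follows from the case $k=1$ and the Markov property. As $s\downarrow0$, the path $s^{-1/2}\exp_x^{-1}\beta(s\,\cdot)$ converges in law under $\P_x$ to $\b$, uniformly in $x$.

Let $g=\int_0^\infty e^{-s}p(\cdot,\cdot;s)\,ds$. For any kernel we write $g\nu$ for the potential of a measure $\nu$, and $g(\nu,\nu')=\int g\nu\,d\nu'$. For compact $K\subset M$ put
\[
h_K(x)=\E_xe^{-T_K},\qquad \Cp K=\int_Mh_K.
\]
Then $\|h_K\|_{H^1}^2=\Cp K$, and $1/\Cp K$ is the infimum of $g(\nu,\nu)$ over probability measures $\nu$ on $K$. The equilibrium measure $e_K$ has mass $\Cp K$ and satisfies $ge_K\leq h_K$, with equality off a polar subset of $K$. Measures of finite energy do not charge polar sets, and ``q.e.'' means off a polar set.

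Clearly $\P_M(T_K\leq1)\leq e\Cp K$. Subadditivity, and the bound $\Cp F\geq2\nu(F)-g(\nu,\nu)$ for $\nu$ on $F$, give
\begin{equation}\label{union}
0\leq\sum_i\Cp K_i-\Cp\bigcup_iK_i\leq\sum_{i\neq j}g(e_{K_i},e_{K_j}).
\end{equation}

Now let $m\geq3$. With $d=d(x,y)$ we have $g\asymp d^{2-m}$ and $g=[1+O(d)]\,d^{2-m}/\kappa_m$. Hence
\begin{equation}\label{far}
\Cp B(x,R)\leq CR^{m-2},\qquad h_K(y)\leq C\,d(y,K)^{2-m}\Cp K.
\end{equation}
Let $K\subset B(x,\delta)$ and $r\leq\delta$ with $\delta$ small, and let $K^r$ be the closed $r$-neighbourhood of $K$. Comparing energies in normal coordinates shows that
\begin{equation}\label{chart}
\Cp K^r\text{ lies between the two numbers }(1\pm C\delta)\cp\big(\exp_x^{-1}K+B_{(1\pm C\delta)r}\big),
\end{equation}
where $B_\rho$ is the Euclidean ball of radius $\rho$ about $0$. By the cone condition, $K+B_\rho$ has the same capacity as the open $\rho$-neighbourhood of $K$. So $\cp(K+B_\rho)$ is jointly continuous in $K$ (for the Hausdorff metric) and $\rho>0$. Therefore, uniformly in the starting point,
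\begin{equation}\label{conv}
s^{1-m/2}\Cp W_r[0,s]\Longrightarrow\cp\W_\rho[0,1]\qquad\text{if }s\to0,\ r/\sqrt s\to\rho\in(0,\infty).
\end{equation}

\subsection{Avoidance probabilities and the principal eigenvalue}

Let $\lambda=\lambda(K)$ be the principal Dirichlet eigenvalue of $M\setminus K$, with eigenfunction $\varphi\geq0$ extended by zero. The two-sided bound in (a) below is of the type proved by Aldous and Brown \cite{AB}.

\begin{lemma}\label{avoid}
Let $K\subset M$ be compact.\\
(a) $(1-\lambda/\mu_1)e^{-\lambda t}\leq\P_M(T_K>t)\leq e^{-\lambda t}$, and $\P_x(T_K>t)\leq Ce^{-\lambda(t-1)}$ for $t\geq1$.\\
(b) $\lambda\geq c\Cp K$. If $\Cp K\leq c$, then $\lambda=[1+O((\Cp K)^{1/(m+2)})]\Cp K$.\\
(c) If $t$ is large and $\lambda\leq t^{-1/3}$, then
\[
1-t^{-1/4}-Ch_K(x)\leq e^{\lambda t}\,\P_x(T_K>t)\leq1+t^{-1/4}.
\]
\end{lemma}

\begin{proof}
(a) Normalise $\|\varphi\|_2=1$ and put $\bar\varphi=\int\varphi$. The Poincar\'e inequality gives $1-\bar\varphi^2=\|\varphi-\bar\varphi\|_2^2\leq\lambda/\mu_1$. The eigenfunction expansion gives $\bar\varphi^2e^{-\lambda t}\leq\P_M(T_K>t)\leq e^{-\lambda t}$. For the last claim use $p(x,\cdot;1)\leq C$.

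(b) Integrating (a) against $e^{-t}dt$ gives
\[
\frac\lambda{1+\lambda}\leq\Cp K\leq(1+\mu_1^{-1})\frac\lambda{1+\lambda}.
\]
Under the initial density $\varphi/\bar\varphi$, the time $T_K$ is exponential with rate $\lambda$. Hence $\int\varphi h_K=\bar\varphi\lambda/(1+\lambda)$, and for small $\Cp K$,
\[
\Big|\frac\lambda{1+\lambda}-\Cp K\Big|=\frac1{\bar\varphi}\Big|\int(\varphi-\bar\varphi)h_K\Big|\leq C(\Cp K)^{1/2}\|h_K\|_2.
\]
The Nash inequality $\|h\|_2^{2+4/m}\leq C\|h\|_{H^1}^2\|h\|_1^{4/m}$ yields $\|h_K\|_2\leq C(\Cp K)^{1/2+1/(m+2)}$.

(c) Choose $b=C\log t$ such that $|p(x,\cdot;b)-1|\leq1/t$. By (a), the probability that $\beta[b,t]$ avoids $K$ is $e^{-\lambda t}[1+O(t^{-1/3}\log t)]$. It exceeds $\P_x(T_K>t)$ by at most $\P_x(T_K\leq b)\,Ce^{-\lambda(t-b-1)}$. Splitting $[0,b]$ into unit intervals gives $\P_x(T_K\leq b)\leq e\,h_K(x)+Cb\Cp K$.
\end{proof}

For $m\leq3$ we need an exact form of the domain perturbation formula (compare \cite{Oz}). Let $G_\lambda$ be the kernel of $(-\Delta-\lambda)^{-1}$ on functions of mean zero, and let $G_2$ be the kernel of $G^2$. Since $\sup_x\|G(x,\cdot)\|_2<\infty$, the kernel $G_2$ is bounded. By the resolvent identity,
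\begin{equation}\label{res}
G_\lambda=G+\lambda G_2+O(\lambda^2)\quad\text{uniformly on }M\times M,\qquad0\leq\lambda\leq\mu_1/2.
\end{equation}

\begin{lemma}\label{eig}
Let $0<\lambda(K)\leq\mu_1/2$ and normalise $\int\varphi=1$. There is a probability measure $\nu$ on $K$, of finite energy, with $\varphi=1-\lambda G_\lambda\nu$. Moreover, $G_\lambda\nu=1/\lambda$ q.e.\ on $K$.
\end{lemma}

\begin{proof}
Since $\varphi\leq e^{\lambda s}e^{s\Delta}\varphi$ for all $s$, the distribution $(\Delta+\lambda)\varphi$ is a positive measure. It is carried by $K$, has mass $\lambda$, and lies in $H^{-1}$. Call it $\lambda\nu$. Then $(-\Delta-\lambda)(\varphi-1)=-\lambda(\nu-1)$, which gives the formula. The right-hand side of the formula is a quasi-continuous version of $\varphi\in H_0^1(M\setminus K)$, so it vanishes q.e.\ on $K$.
\end{proof}

\subsection{Capacity of a perturbed ball}

The next lemma is a version of Hadamard's variational formula.

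\begin{lemma}\label{had}
Let $m\geq3$. If $K_n\to K$ are compact subsets of $\R^m$ and $\eps_n\downarrow0$, then
\[
\cp(\eps_nK_n+B_1)=\kappa_m\big[1+\tfrac12(m-2)\,w(K)\,\eps_n+o(\eps_n)\big].
\]
The union of two unit balls with centres at distance $\rho$ has capacity at least $\kappa_m[1+c(\rho\wedge1)]$.
\end{lemma}

\begin{proof}
We may assume that $0\in K_n$. The set $F_n=\eps_nK_n+B_1$ contains $B_1$. It is star-shaped, with radial function $1+\eps_n\max_{y\in K_n}y\cdot\theta+O(\eps_n^2)$ in the direction $\theta$.

Its Newtonian equilibrium measure $e_n$ lives on $\partial F_n$ and has mutual energy $\kappa_m$ with that of $B_1$. This has two consequences. First,
\[
\cp F_n-\kappa_m=\int(1-|x|^{2-m})\,e_n(dx).
\]
Second, the difference of the two measures has energy $\cp F_n-\kappa_m\to0$, so $e_n$ tends weakly to the uniform measure of mass $\kappa_m$ on the sphere. The spherical mean of $\max_{y\in K}y\cdot\theta$ is $w(K)/2$, and the first claim follows.

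It implies the second claim for small $\rho$. For the other $\rho$, note that the capacity is continuous, exceeds $\kappa_m$, and tends to $2\kappa_m$.
\end{proof}

\section{Capacity of the Wiener sausage in $M$}\label{saus}

In this section $m\geq3$, the radius $r\leq1$ is admissible, and all estimates are uniform in the starting point $x$.

\subsection{Lower tail}

Put $J(s,r)=s^{-1}\int_0^s(r^2+b\wedge1)^{1-m/2}\,db$.

\begin{lemma}\label{low}
For $s,a>0$ and $k\in\N$,
\[
\P_x\Big(\Cp W_r[0,s]\leq\frac c{kJ(s,r)}\Big)\leq2^{-k},\qquad
\E_xe^{-a\Cp W_r[0,s]}\leq Ce^{-c\sqrt{a/J(s,r)}}.
\]
\end{lemma}

\begin{proof}
We use the test measure of \cite[Section~7]{BBH}, namely
\begin{equation}\label{soj}
\nu=s^{-1}\int_0^s\nu_{\beta(b)}\,db,
\end{equation}
where $\nu_z$ is the uniform probability measure on $B(z,r)$. Since $g(\nu_z,\nu_{z'})\leq C(r+d(z,z'))^{2-m}$, the heat kernel bound gives $\E_xg(\nu,\nu)\leq CJ(s,r)$. Markov's inequality proves the first claim for $k=1$. For general $k$, apply this on $k$ consecutive intervals of length $s/k$, and use $J(s/k,r)\leq kJ(s,r)$. Optimising over $k$ gives the second claim.
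\end{proof}

\subsection{Scaling for $m=3$}

Capacity is not continuous in the Hausdorff metric, so \eqref{conv} needs a separate argument for $\rho=0$. We adapt Lawler's multiscale proof that a Brownian path is easy to hit from nearby points \cite{L2}.

\begin{lemma}\label{three}
If $m=3$, then \eqref{conv} also holds for $\rho=0$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$, and put $K=\beta[0,s]$ and $F=W_{\eps\sqrt s}[0,(1-\eta)s]$. We claim that
\begin{equation}\label{hit}
\lim_{\eps\downarrow0}\liminf_{s\downarrow0}\ \inf_x\P_x\big(h_K\geq1-\eta\text{ on }F\big)=1.
\end{equation}
On this event $(1-\eta)\Cp F\leq g(e_K,e_F)\leq\Cp K$. For small $s$ it follows that
\[
(1-\eta)\Cp F\leq\Cp W_r[0,s]\leq\Cp W_{\eps\sqrt s}[0,s].
\]
The lemma then follows from \eqref{conv}, because $\cp\W_\eps[0,1]\downarrow\cp\b[0,1]$ as $\eps\downarrow0$.

To prove \eqref{hit}, fix $a\leq(1-\eta)s$ and put $y=\beta(a)$. Let $R_k=2\Lambda^k\eps\sqrt s$ with a large constant $\Lambda$. Let $n\asymp\log(1/\eps)$ be maximal with $R_{n+1}\leq\sqrt{\eps s}$. For $1\leq k\leq n$, let $F_k$ be the piece of the path between its first exits after time $a$ from $B(y,R_{k-1})$ and from $B(y,R_k)$.

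By \eqref{diam} and Lemma~\ref{low}, for each $p>0$ there is $\theta>0$ such that, given the past, $\Cp F_k\geq\theta R_k$ with probability at least $1-p$. Fix $p$ so small that $2^np^{n/2}\leq\eps^4$ for all small $\eps$. With probability at least $1-\eps^4$, at least half of the indices $k$ then satisfy $\Cp F_k\geq\theta R_k$.

We have $h_{F_k}\geq c\Cp F_k/R_k$ on $\partial B(y,R_k)$, and $h_{F_k}\leq C\Cp F_k/(\Lambda R_k)$ on $\partial B(y,R_{k+1})$. So for these indices, an independent Brownian motion started on the first sphere hits $F_k$ before the second sphere with probability at least $c\theta$. Started in $B(y,R_0)$, it therefore hits $\bigcup_kF_k$ before leaving $B(y,R_{n+1})$ with probability at least $1-(1-c\theta)^{n/2}$. This exit time tends to $0$ with $s$. Hence $h_{\cup F_k}\geq1-\eta$ on $B(y,R_0)$ for small $\eps$ and $s$.

By \eqref{diam}, $\bigcup_kF_k\subset K$ except with probability $Ce^{-c\eta/\eps}$. Now take a union bound over the $O(\eps^{-3})$ multiples $a$ of $\eps^3s$. By \eqref{diam} again, the balls $B(\beta(a),R_0)$ cover $F$ except with probability $C\eps^{-3}e^{-c/\eps}$.
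\end{proof}

\subsection{Scaling for $m\geq4$}

For $r^2<s\wedge1$ put $L=\log((s\wedge1)/r^2)$, and define
\[
\psi(s,r)=\begin{cases}8\pi^2s/L,&m=4,\\c_ms\,r^{m-4},&m\geq5,\end{cases}\qquad
\eps(s,r)=\psi(s,r)+\begin{cases}L^{-1/4},&m=4,\\r^2/s,&m\geq5.\end{cases}
\]

\begin{lemma}\label{thin}
For each $\eta>0$ there is $C_\eta$ such that
\[
\P_x\Big(\Big|\frac{\Cp W_r[0,s]}{\psi(s,r)}-1\Big|>\eta\Big)\leq C_\eta\,\eps(s,r)^{1/4}.
\]
Moreover, $\E_x\Cp W_r[0,1]\leq C\psi(1,r)$ for small $r$.
\end{lemma}

For $m\geq5$ we use the near-additivity of capacity, which goes back to \cite{JO}. For $m=4$ we use the concentration of the potential of the path, an idea of Lawler \cite{L1} that is also used in \cite{Ch,ASS1}.

\begin{proof}
There are three steps. We may assume that $\eps=\eps(s,r)$ is small, and then $r$ is small as well.

Let $K_i=W_r[ir^2,(i+1)r^2]$ and $e_i=e_{K_i}$. By \eqref{diam}, $K_i\subset B(\beta(ir^2),r\xi_i)$, where $\xi_i$ has Gaussian tails given the past $\mathcal F_{ir^2}$. So \eqref{far} gives
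\begin{equation}\label{piece}
\begin{aligned}
\E\big[(\Cp K_i)^2\mid\mathcal F_{ir^2}\big]&\leq Cr^{2(m-2)},\\
\E\big[h_{K_i}(y)\mid\mathcal F_{ir^2}\big]&\leq Cr^{m-2}d(y,\beta(ir^2))^{2-m}.
\end{aligned}
\end{equation}

\step1 Let $m\geq5$. The bound on the mean follows from \eqref{piece} by subadditivity. For $j>i$,
\[
\E_xg(e_i,e_j)\leq Cr^{m-2}\big[(j-i)^{-3/2}+r^{m-2}\big].
\]
For $j=i+1$ this holds because $g(e_i,e_j)\leq\Cp K_i$. For $j\geq i+2$, condition on $\mathcal F_{(i+1)r^2}$ and use \eqref{piece} with the heat kernel bound.

Let $n=\lfloor s/r^2\rfloor$, and group the pieces into blocks of $N\leq n$ consecutive ones. At most $N+1$ pieces are left over. For two blocks $F,F'$, the inequality $h_F\leq\sum_{K_i\subset F}h_{K_i}$ and the symmetry of $g$ show that $g(e_F,e_{F'})$ is at most the sum of the corresponding $g(e_i,e_j)$. The number of pairs $(i,i+k)$ in different blocks is at most $n\min(k/N,1)$. Hence the error in \eqref{union}, applied to the blocks, has mean at most $Cnr^{m-2}(N^{-1/2}+nr^{m-2})$.

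The block capacities minus their conditional means are martingale differences, of $L^2$ norm at most $CNr^{m-2}$. Put $f_{N,r}(y)=\E_y\Cp W_r[0,Nr^2]/(Nr^{m-2})$, and let $\bar f$ be the average of $f_{N,r}$ over the starting points of the blocks. We obtain
\begin{equation}\label{block}
\E_x\Big|\frac{\Cp W_r[0,s]}{s\,r^{m-4}}-\bar f\Big|\leq C\big(N^{-1/2}+(N/n)^{1/2}+\psi\big).
\end{equation}

For fixed $N$, \eqref{conv} and \eqref{piece} give $f_{N,r}\to N^{-1}\E\cp\W_1[0,N]$ uniformly as $r\downarrow0$. Taking $N$ large in \eqref{block}, we deduce that $f_{n,r}\to c_m$ uniformly whenever $n\to\infty$ and $nr^{m-2}\to0$. Now apply \eqref{block} again, with $N=\lfloor\sqrt n\rfloor$. For small $\eps$ we have $|\bar f-c_m|\leq\eta c_m/2$, and the right-hand side is at most $C\eps^{1/4}$. Markov's inequality gives the claim.

\step2 Let $m=4$, so that $L$ is large. For $d=d(z,z')$,
\[
g(\nu_z,\nu_{z'})\leq\min\big\{Cr^{-2},\ g(z,z')+Cd^{-1}+Crd^{-3}\big\}.
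\]
Also $\E_yg(y,\beta(b))=\int_0^\infty e^{-a}p(y,y;a+b)\,da$. This is at most $(16\pi^2b)^{-1}+Cb^{-1/2}$ for $b\leq1$, and at most $C$ for $b\geq1$. The measure \eqref{soj} therefore gives
\begin{equation}\label{inv}
\E_x\frac1{\Cp W_r[0,s]}\leq\frac2s\Big[C+\int_{r^2}^{s\wedge1}\Big(\frac1{16\pi^2b}+\frac C{b^{1/2}}+\frac{Cr}{b^{3/2}}\Big)db+Cs\Big]\leq\frac{1+C\eps}\psi.
\end{equation}

\step3 It remains to bound the mean capacity for $m=4$. Let $\delta=(s\wedge1)L^{-2}$. We claim that, except with $\P_y$-probability $Ce^{-c\sqrt L}$,
\begin{equation}\label{good}
\int_0^\delta g(z,\beta(b))\,db\geq\frac{L-CL^{3/4}}{16\pi^2}\qquad\text{for all }z\in B(y,2Lr).
\end{equation}
Let $\rho(b)=d(y,\beta(b))$. Let $b_0$ and $b_1$ be the times at which $\rho$ first reaches $re^{\sqrt L}$ and $\sqrt\delta/L=re^{L/2}L^{-2}$. Since $\Delta\log\rho=2\rho^{-2}+O(1)$, It\^o's formula gives, on $[b_0,b_1]$,
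\[
\log\frac{\rho(b)}{\rho(b_0)}=B(\tau_b)+\tau_b+O(b),\qquad\tau_b=\int_{b_0}^b2\rho^{-2},
\]
where $B$ is a standard linear Brownian motion. Except with probability $Ce^{-c\sqrt L}$, we have
\[
b_1\leq\delta,\qquad\inf_{a\geq0}(B(a)+a)\geq-\sqrt L/2,\qquad\sup_{a\leq L}B(a)\leq L^{3/4}.
\]
Then $\tau_{b_1}\geq L/2-CL^{3/4}$, and $L^2r\leq\rho\leq1/L$ on $[b_0,b_1]$. On this interval $g(z,\beta)\geq(1-C/L)/(4\pi^2\rho^2)$, and \eqref{good} follows.

For $a=ir^2\in[2\delta,s-\delta]$, call $K_i$ \emph{good} if $\xi_i\leq2L$ and both paths $\beta(a\pm\cdot)$ satisfy \eqref{good} with $y=\beta(a)$. On $[a-\delta,a+\delta]$ the law $\P_x$ has density at most $C\delta^{-2}$ with respect to $\P_M$. Under $\P_M$, given $\beta(a)$, both paths are Brownian motions. Moreover, except with $\P_x$-probability $Ce^{-cL^2}$, the point $\beta(a)$ lies in $B(x,L\sqrt{s\wedge1})$, a set of volume at most $CL^8\delta^2$. So $K_i$ fails to be good with probability at most $CL^8e^{-c\sqrt L}$.

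Let $F$ be the union of the good pieces. On $F$, the potential $U=\int_0^sg(\cdot,\beta(b))\,db$ is at least $(L-CL^{3/4})/(8\pi^2)$. On the other hand, $\int U\,de_F\leq s$. Thus $\Cp F\leq(1+CL^{-1/4})\psi$. By \eqref{piece} and Cauchy--Schwarz, the remaining pieces, including those near the two ends, have total mean capacity at most $CsL^{-2}$.

So $Y=\Cp W_r[0,s]/\psi$ satisfies $\E_xY\leq1+C\eps$. With \eqref{inv} we get
\[
\E_x\big[(Y-1)^2/Y\big]=\E_x\big[Y+1/Y-2\big]\leq C\eps,
\]
and both claims follow.
\end{proof}

\section{Expected torsional rigidity for $m=2$}\label{p1}

\begin{proof}[Proof of Theorem~\ref{th1}]
There are two steps.

\step1 Put $\Lambda(K)=2\pi/\lambda(K)$. Let $K\ni x$ be a non-trivial continuum of small diameter. Integrate the identity $G_\lambda\nu=1/\lambda$ of Lemma~\ref{eig} against the logarithmic equilibrium measure of $\exp_x^{-1}K$, transported to $K$. By \eqref{res},
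\[
\Lambda(K)=-\log\lcap(\exp_x^{-1}K)+2\pi\rob(x)+o(1),\qquad\diam K\to0,
\]
uniformly in $K$ and $x$. On planar continua, $\frac14\diam\leq\lcap\leq\diam$, and by Beurling's projection theorem $\lcap$ is continuous for the Hausdorff metric \cite{Ra}. Hence $|\Lambda(K)+\log\diam K|\leq C$ for all continua. For those of large diameter this follows by passing to a subcontinuum.

Put $\zeta_s=\Lambda(\tilde\beta[0,s])+\frac12\log s$. By \eqref{diam}, every exponential moment of $|\zeta_s|$ is bounded uniformly in $s\leq1$ and in the starting point. Under $\tilde\P_x$,
\begin{equation}\label{zeta}
\zeta_s\Longrightarrow2\pi\rob(x)-\log\lcap\b[0,1],\qquad s\downarrow0.
\end{equation}

\step2 For $s\geq1$, apply Lemma~\ref{avoid}(a) to whichever of the two paths is longer, with the first unit of time of the other path as the obstacle. Since $2\pi a/\Lambda+k\Lambda\geq2\sqrt{2\pi ak}$, we get $Q_M(s)\leq C_ke^{-k\sqrt{s\vee t}}$ for every $k$. So the range $s\geq1$ in \eqref{swap} is negligible.

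For $s\leq1$, put $R=\sqrt{\pi t}$ and $s=\exp(-2R-2z\sqrt R)$. For $K=\tilde\beta[0,s]$ we have $\Lambda=R+z\sqrt R+\zeta_s$, and
\[
e^{-t\lambda}\,|ds|=2\sqrt R\,e^{-4R}\exp\big[2\zeta_s-2(\Lambda-R)^2/\Lambda\big]\,dz.
\]
For fixed $z$, we have $(\Lambda-R)^2/\Lambda\to z^2$ in probability. By Lemma~\ref{avoid}(c), also $e^{t\lambda}q(K)\to1$ in probability.

For domination, note that $q(K)\leq Ce^{-t\lambda}+Ce^{-t}$, and the second term is negligible. If $|\zeta_s|\leq|z|\sqrt R/2$, then $(\Lambda-R)^2/\Lambda\geq z^2/(4+2|z|)$. The opposite event contributes at most $Ce^{-|z|}$ to the mean of $e^{2\zeta_s}$. Dominated convergence and \eqref{zeta} give
\[
\spadesuit(t,0)\sim2\sqrt R\,e^{-4R}\int_\R e^{-2z^2}dz\ \E\big[(\lcap\b[0,1])^{-2}\big]\int_Me^{4\pi\rob}.\qedhere
\]
\end{proof}

\section{Expected torsional rigidity for $m\geq3$}\label{p2}

From now on $t$ is large, $r$ is admissible and, unless stated otherwise, $u\leq\log^2t$. All estimates are uniform in $r$. The relevant time scale for $\tilde\beta$ is
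\[
\sigma=\begin{cases}(r/u)^2,&u\geq1\text{ or }m=3,\\r^2\log(e/u)/u,&u\leq1,\ m=4,\\r^2/u,&u\leq1,\ m\geq5.\end{cases}
\]
For $m=3$ this means $\sigma=(4\pi t)^{-2}$, also when $r=0$. We put $V=\log^{30}t$ and $S=V\sigma$.

\subsection{A priori bounds}

Call $K$ \emph{light} if $\Cp K\leq t^{-1}\log^4t$. By Lemma~\ref{avoid}, $q(K)\leq e^{-\log^3t}$ when $K$ is not light. If $K$ is a union of at most two light sets, then
\begin{equation}\label{light}
1-t^{-\gamma}-Ch_K(o)\leq e^{t\Cp K}q(K)\leq1+t^{-\gamma}.
\end{equation}
By \eqref{chart}, $t\Cp B(x,r)=u+o(1)$. For $d=d(x,x')$,
\begin{equation}\label{two}
q\big(B(x,r)\cup B(x',r)\big)\leq\begin{cases}Ce^{-u-cu\min(d/r,1)}&\text{always},\\Ce^{-2u}&\text{if }d\geq4ru\text{ or }u\leq1.\end{cases}
\end{equation}
For $u\leq1$ this is trivial, and we read the first bound as a constant. For $u\geq1$ and $d\leq4ru$ it follows from \eqref{chart} and Lemma~\ref{had}, because $ru^2\to0$. For $u\geq1$ and $d\geq4ru$ it follows from \eqref{union}, because $t\,r^{2(m-2)}d^{2-m}\leq C$.

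\begin{lemma}\label{tail}
$Q_x(v\sigma)\leq C\exp(-u-cv^{1/8})$ for all $v\geq0$ and $x\in M$.
\end{lemma}

\begin{proof}
For $v\leq1$ use \eqref{two} with $x=x'$. Let $v\geq1$.

The integral $s^{-1}\int_0^s(r^2+b)^{1-m/2}db$ is at most $2r^{3-m}s^{-1/2}$. It equals $s^{-1}\log(1+s/r^2)$ for $m=4$, and is at most $Cr^{4-m}/s$ for $m\geq5$. Using these three bounds in the three cases of the definition of $\sigma$, we find
\[
J(v\sigma,r)\leq C(1+tv^{-1/2}),\qquad c\leq J(1,r)\leq Ct^2\sigma.
\]
For $v\leq t^4$, Lemmas~\ref{avoid} and~\ref{low} give
\[
Q_x(v\sigma)\leq C\,\tilde\E_xe^{-ct\Cp\tilde W_r[0,v\sigma]}\leq Ce^{-cv^{1/8}}.
\]
For $v\geq t^4$ we have $v\sigma\geq2$. Exchanging the two paths gives
\[
Q_x(v\sigma)\leq C\,\E_oe^{-cv\sigma\Cp W_r[0,1]}\leq Ce^{-cv^{1/4}}.
\]
This proves the claim if $u\leq1$, or if $v\geq C_1u^8$ with $C_1$ large.

In the remaining case $\sigma=(r/u)^2$. Apply \eqref{two} to two points of $\tilde\beta[0,v\sigma]$ at maximal distance. By \eqref{diam}, for every $k\in\N$,
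\[
Q_x(v\sigma)\leq Ce^{-u}\big(e^{-cu}+e^{-c\sqrt{v/k}}+2^{-k}\big).
\]
Take $k=\lceil v^{1/3}\rceil$ and use $u\geq cv^{1/8}$.
\end{proof}

\begin{lemma}\label{spread}
If $K=\tilde W_r[0,s]$ with $s\leq S$, then $\sup_y\tilde\E_M[h_K(y);\,K\text{ light}]\leq t^{-\gamma}$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma\leq t^{-1/m}$, and put $\delta=t^{-1/(4m)}$. Except with probability $C\delta^m$, we have $K\subset B(\tilde\beta(0),\delta)$ and $d(y,\tilde\beta(0))\geq2\delta$. For light $K$, \eqref{far} then gives $h_K(y)\leq t^{-1/2}$.

If $\sigma>t^{-1/m}$, then $m\geq4$ and $u\leq1$, so that $\psi(1,r)\leq C/(t\sigma)$. Now $\tilde\E_Mh_K(y)$ is the probability that $\tilde\beta[0,s]$ meets the $r$-sausage of a Brownian motion run from $y$ for an exponential time. Split both time intervals into unit intervals and use the stationarity of $\tilde\beta$. By Lemma~\ref{thin}, this probability is at most
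\[
C(1+s)\sup_z\E_z\Cp W_r[0,1]\leq C(t^{1/m}+V)/t.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

\begin{proof}
There are two steps.

\step1 Consider a sequence $(t,r)$ with $t\to\infty$ and $u\to u_\infty\in[0,\infty]$. Fix $v>0$, and put $s=v\sigma$ and $K=\tilde W_r[0,s]$. Then $t\Cp K-u$ converges in law to a limit $Y_v$, as follows.
\begin{itemize}
\item If $0<u_\infty<\infty$, then by \eqref{conv} $Y_v$ has the law of $t\cp\W_r[0,v\sigma]-u$, evaluated at any pair $(t,r)$ with $u=u_\infty$.
\item If $u_\infty=\infty$, then $\sqrt s/r=\sqrt v/u$ and $ur\to0$. So \eqref{chart} and Lemma~\ref{had} give $Y_v=\frac12(m-2)\sqrt v\,w(\b[0,1])$.
\item If $u_\infty=0$ and $m=3$, then Lemma~\ref{three} gives $Y_v=\sqrt v\cp\b[0,1]/(4\pi)$.
\item If $u_\infty=0$ and $m\geq5$, then $r^2/s=u/v\to0$ and $t\psi(s,r)=c_mv/\kappa_m$. Lemma~\ref{thin} gives $Y_v=c_mv/\kappa_m$.
\item If $u_\infty=0$ and $m=4$, then $s=v\log(e/u)/(4\pi^2t)$ and $L\sim\log(1/u)$. The latter also holds when $s\geq1$, since then $t\leq v\log(e/u)$. Thus $t\psi(s,r)\to2v$, and Lemma~\ref{thin} gives $Y_v=2v$.
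\end{itemize}
In every case $K$ is light with probability tending to $1$. So $h_K(o)\to0$ in probability by Lemma~\ref{spread}. By \eqref{light}, the bounded variable $e^uq(K)$ converges in law to $e^{-Y_v}$. Lemma~\ref{tail} allows dominated convergence in \eqref{swap}, and we obtain
\begin{equation}\label{I}
\frac{e^u}\sigma\,\spadesuit(t,r)\to I(u_\infty):=\int_0^\infty\E e^{-Y_v}\,dv\in(0,\infty).
\end{equation}

\step2 The function $I$ is continuous on $[0,\infty]$. Indeed, let $u_n\to u_\infty$ with $0<u_n<\infty$. Choose $t_n$ so large that the left-hand side of \eqref{I}, at $t=t_n$ and $u=u_n$, is within $1/n$ of $I(u_n)$. Then apply \eqref{I} to this sequence.

By the definition of $Y_v$, for all $t>0$ and all admissible $r$,
\begin{equation}\label{Phi}
\Phi(t,r)=\sigma e^{-u}I(u).
\end{equation}
Since $[0,\infty]$ is compact, \eqref{I} and \eqref{Phi} give the uniform asymptotics. Finally, $I(0)$ equals $(4\pi)^2A$, $\frac12$ and $\kappa_m/c_m$ for $m=3$, $m=4$ and $m\geq5$ respectively, and $I(\infty)=8(m-2)^{-2}\E[w(\b[0,1])^{-2}]$.
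\end{proof}

\section{Law of large numbers for $m\geq3$}\label{p3}

\subsection{The variance}

For $u\geq1$,
\begin{equation}\label{ell}
(r/u)^m=(\kappa_mt)^{-m/(m-2)}u^{-m(m-3)/(m-2)},
\end{equation}
which is of order $e^{-u_*}$ when $u\asymp\log t$.

\begin{lemma}\label{var}
$\Var\cT(t,r)\leq C\big(t^{-\gamma}+e^{u-u_*}\big)\Phi(t,r)^2$.
\end{lemma}

\begin{proof}
Let $H(s)=\tilde\P_M(\tilde\beta[0,s]\cap W_r[0,t]=\emptyset)$ and $X=\int_0^SH(s)\,ds$. Since $0\leq H\leq1$, Minkowski's inequality and Lemma~\ref{tail} give
\begin{equation}\label{trunc}
\|\cT(t,r)-X\|_2\leq\int_S^\infty Q_M(s)^{1/2}ds\leq\sigma e^{-\log^3t}.
\end{equation}
This is negligible, because $\Phi\asymp\sigma e^{-u}$.

Let $K$ and $K'$ be independent sausages of durations $s$ and $s'$, with uniform starting points $x$ and $x'$. Then
\[
\Var X=\int_0^S\!\!\int_0^S\tilde\E[D]\,ds\,ds',\qquad D=q(K\cup K')-q(K)q(K').
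\]
If one of the two sets is not light, then $D\leq e^{-\log^3t}$, which is again negligible. Put
\[
\chi=h_K(o)+h_{K'}(o)+t\,g(e_K,e_{K'}).
\]
By Lemma~\ref{spread} and independence, $\tilde\E[\chi;\,K,K'\text{ light}]\leq3t^{-\gamma}\log^4t$.

Suppose that both sets are light, and that $u\leq1$ or $d(x,x')\geq4ru$. Then
\[
D\leq Ce^{-2u}(\chi+t^{-\gamma}).
\]
For $\chi\leq1$ this follows from \eqref{union} and \eqref{light}, since $t\Cp K$ and $t\Cp K'$ are at least $u-1$. For $\chi>1$ it follows from \eqref{two}. These configurations contribute at most $Ct^{-\gamma}\Phi^2$, after decreasing $\gamma$.

If $u\geq1$ and $d=d(x,x')\leq4ru$, we use
\[
D\leq\big[q(K)\,q(K')\,q(B(x,r)\cup B(x',r))\big]^{1/3}.
\]
By Jensen's inequality, Lemma~\ref{tail} and \eqref{two}, the contribution is at most
\[
C\sigma^2e^{-u}\iint_{d\leq4ru}e^{-cu\min(d/r,1)}\,dx\,dx'\leq C\sigma^2e^{-u}(r/u)^m\leq C\Phi^2e^u(r/u)^m.
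\]
By \eqref{ell}, $e^u(r/u)^m$ is at most $t^{-1/2}$ if $u\leq\frac12\log t$, and at most $Ce^{u-u_*}$ otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

\begin{proof}
There are four steps. Let $t_j=\exp(j^{2/5})$, so that $t_{j+1}/t_j=1+O(j^{-3/5})$.

\step1 We prove (b). Let $u_*\leq u\leq2u_*$ and $r'=r(1-1/u)$, so that $u(t,r')=u+O(1)$. If $\cT(t,r)>0$, then $M\setminus W_{r'}[0,t]$ contains a ball of radius $r/u$, and so $\cT(t,r')\geq c(r/u)^{m+2}$. By Markov's inequality, Theorem~\ref{th2} and \eqref{ell},
\begin{equation}\label{van}
\P_o(\cT(t,r)>0)\leq Ce^{-u}(r/u)^{-m}\leq Ce^{u_*-u}.
\end{equation}
At $t=t_j$ and $u=u_*(t_j)+3\log\log t_j-1$, this bound is $O(j^{-6/5})$. Now use Borel--Cantelli and the monotonicity of $\cT$ in both arguments.

\step2 We prove (c). If $u_*-u\to\infty$, then Theorem~\ref{th2} and Lemma~\ref{var} give convergence in $L^2$. Otherwise there is a subsequence along which $u-u_*$ either tends to $\infty$ or stays bounded.

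In the first case, \eqref{van} and monotonicity show that $\cT=0$ with probability tending to $1$.

In the second case $\Phi(t,r)\asymp(r/u)^{m+2}$. Let $r'=r(1+a/u)$ with $a$ fixed. By Lemma~\ref{var} and Cauchy--Schwarz, $\P_o(\cT(t,r')>0)$ is bounded away from $0$. On this event $M\setminus W_r[0,t]$ contains a ball of radius $ar/u$. For large $a$ this forces $\cT(t,r)\geq2\Phi(t,r)$.

\step3 Fix $\eta>0$. We claim that for large $t$ and all admissible $r$ with $u\leq u_*$,
\begin{equation}\label{dev}
\P_o\big(|\cT/\Phi-1|>\eta\big)\leq C_\eta\big[(t+\Phi)^{-\gamma}+e^{u-u_*}1_{\{u\geq1\}}\big].
\end{equation}
If $\Phi\leq t$, this follows from Theorem~\ref{th2}, Lemma~\ref{var} and Chebyshev's inequality.

If $\Phi>t$, then $m\geq4$ and $u\to0$. For $m=4$ we also have $\log(1/r^2)\sim\log(1/u)\asymp t\Phi$. Hence in all cases $\psi(t,r)\Phi\to1$ and $\eps(t,r)\leq C\Phi^{-\gamma}$. By \eqref{tors} and Lemma~\ref{avoid}(a,b), $\cT(M\setminus K)\Cp K\to1$ uniformly as $\Cp K\to0$. So \eqref{dev} follows from Lemma~\ref{thin}, applied to $W_r[0,t]$ itself.

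\step4 We prove (a). Define $r_{j,0}$ by $u(t_j,r_{j,0})=u_*(t_j)-3\log\log t_j+1$. Then define $r_{j,0}>r_{j,1}>\dots$ by
\[
\Phi(t_j,r_{j,k})=(1+\eta)^k\,\Phi(t_j,r_{j,0}).
\]
For $m\geq4$ this sequence tends to $0$. For $m=3$ it is finite, and we append the radius $0$. By \eqref{Phi}, we have the following.
\begin{itemize}
\item $\Phi(t_{j+1},r)/\Phi(t_j,r)\to1$ uniformly in $r\leq r_{j,0}$, because $u$ changes by $O(j^{-1/5})$ and $I$ is continuous.
\item Each interval $[i,i+1]$ with $i\in\N$ contains at most $C_\eta$ of the numbers $u(t_j,r_{j,k})$.
\item At most $C_\eta\log t_j$ indices $k$ satisfy $\Phi(t_j,r_{j,k})\leq t_j$.
\end{itemize}
So the sum over $k$ of the bounds \eqref{dev} at the points $(t_j,r_{j,k})$ and $(t_{j+1},r_{j,k})$ is at most
\[
C_\eta\big(t_j^{-\gamma}\log t_j+\log^{-3}t_j\big)=O(j^{-6/5}).
\]
Almost surely, for all large $j$, we therefore have $|\cT/\Phi-1|\leq\eta$ at all these points.

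Let $t\in[t_j,t_{j+1}]$ and $u(t,r)\leq u_*(t)-3\log\log t$. Then $r\in[r_{j,k+1},r_{j,k}]$ for some $k$, and
\[
\cT(t_{j+1},r_{j,k})\leq\cT(t,r)\leq\cT(t_j,r_{j,k+1}).
\]
The same inequalities hold for $\Phi$. Hence the limit superior in (a) is $O(\eta)$. Let $\eta\downarrow0$ along a sequence.
\end{proof}

\section{Fluctuations for $m=3$}\label{p4}

\begin{proof}[Proof of Theorem~\ref{th4}]
There are five steps. We compute the mean and the variance, then the mean under an exponential tilt, and finally identify the limit.

The law of $\cT=\cT(t,0)$ does not depend on $o$. So we start $\beta$ from the uniform law and redefine $q(K)=\P_M(T_K>t)$. We write $\tO$ for a bound that holds up to a power of $\log t$, and put $\ell=t^{-1}\log^{20}t$. On $\T^3$, the kernel $G_2$ is Lipschitz, has mean zero, and equals $Z$ on the diagonal.

\step1 Let $\mathsf m(dK)$ be the law of $K=\tilde\beta[0,s]$ under $ds\otimes\tilde\P_M$, restricted to $s\leq S$ and $\diam K\leq\ell$. This measure is translation invariant and has mass $\tO(t^{-2})$. We mark $K$ with its starting point $x$. By \eqref{trunc} and \eqref{diam}, $\cT$ differs in $L^2$ by $O(t^{-10})$ from $\int1_{\{T_K>t\}}\mathsf m(dK)$.

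For such $K$ we have $\lambda\leq C\ell$. Take $\varphi$ and $\nu$ from Lemma~\ref{eig}. By the min-max principle, the second Dirichlet eigenvalue is at least $\mu_1$. Hence
\begin{equation}\label{qK}
q(K)=e^{-t\lambda}\|\varphi\|_2^{-2}+O(e^{-\mu_1t}),\qquad\|\varphi\|_2^2=1+\lambda^2Z+O(\ell^3).
\end{equation}
Integrating $G_\lambda\nu=1/\lambda$ against the normalised Newtonian equilibrium measure of $K$ gives $1/\lambda=1/\cp K+\rob+O(\ell)$. Thus
\[
q(K)=e^{-t\cp K}\big(1+\rob\,t(\cp K)^2\big)+\tO(t^{-2}).
\]
Brownian scaling, and the finite exponential moment of $1/\cp\b[0,1]$ from \cite[Section~4.1]{BBH}, give
\begin{equation}\label{mom}
\int(\cp K)^ke^{-t\cp K}\,\mathsf m(dK)=(k+1)!\,A\,t^{-k-2}+O(t^{-10}),\qquad k=0,2.
\end{equation}
This proves the expansion of $\spadesuit(t,0)$.

\step2 Take two such sets $K$ and $K'$, with $d=d(x,x')\geq t\ell^2$, and put $\eps=\ell/d$. Primes refer to $K'$ and hats to $K\cup K'$. Write $\hat\lambda\hat\nu=\alpha\eta+\alpha'\eta'$, where $\eta$ and $\eta'$ are probability measures of finite energy on $K$ and $K'$. Then $\alpha+\alpha'=\hat\lambda\leq C\ell$, and
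\begin{equation}\label{eq}
\alpha\,G_{\hat\lambda}\eta+\alpha'G_{\hat\lambda}\eta'=1\quad\text{q.e.\ on }K\cup K'.
\end{equation}
Put $\Gamma=G(\nu,\nu')=O(1/d)$ and $\Gamma_2=G_2(x,x')$. We first show that
\begin{equation}\label{pol}
\alpha'\,|G(\nu,\eta')-\Gamma|\leq C\eps^3.
\end{equation}

The oscillation of $\alpha G\eta$ on $K'$ is $O(\eps^2)$. By \eqref{eq}, \eqref{res} and Lemma~\ref{eig}, the function $\alpha'G(\eta'-\nu')$ is therefore constant up to $O(\eps^2)$ q.e.\ on $K'$. Integrating it against $\eta'-\nu'$ gives $\alpha'\|\nabla G(\eta'-\nu')\|_2^2\leq C\eps^2$.

Let $F$ be $G\nu-G\nu(x')$ times a cut-off that equals $1$ on $B(x',\ell)$ and vanishes outside $B(x',2\ell)$. Then $\|\nabla F\|_2^2\leq C\ell^3d^{-4}$, and
\[
G(\nu,\eta')-\Gamma=\int\nabla F\cdot\nabla G(\eta'-\nu').
\]
Cauchy--Schwarz and $\alpha'\leq C\ell$ give \eqref{pol}.

Now integrate \eqref{eq} against $\nu$. Using $G_\lambda(\nu,\eta)=1/\lambda$, \eqref{res} and \eqref{pol}, we get
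\[
\alpha=\lambda\big[1-\alpha(\hat\lambda-\lambda)Z-\alpha'(\Gamma+\hat\lambda\Gamma_2)+O(\eps^3)\big].
\]
The same holds with $K$ and $K'$ exchanged. It follows that $\alpha=\lambda+O(\ell\eps)$, and then that $\alpha=\lambda(1-\lambda'\Gamma)+O(\ell\eps^2)$. Substituting once more, and using Lemma~\ref{eig} for the norm, we find
\begin{align*}
\hat\lambda&=\lambda+\lambda'-2\lambda\lambda'\Gamma+\lambda\lambda'(\lambda+\lambda')(\Gamma^2-Z-2\Gamma_2)+O(\ell\eps^3),\\
\|\hat\varphi\|_2^2&=\|\varphi\|_2^2\,\|\varphi'\|_2^2\,\big[1+2\lambda\lambda'\Gamma_2+O(\eps^3)\big].
\end{align*}

\step3 The first identity in \eqref{qK} also holds for $K\cup K'$. Since $t\ell\eps\leq1$, we obtain
\begin{align*}
\frac{q(K\cup K')}{q(K)q(K')}-1={}&2t\lambda\lambda'\Gamma+2(t\lambda\lambda')^2\Gamma^2-2\lambda\lambda'\Gamma_2\\
&-t\lambda\lambda'(\lambda+\lambda')(\Gamma^2-Z-2\Gamma_2)+\tO(\eps^3).
\end{align*}
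We average over all translates of $K'$. The excluded region $d<t\ell^2$ has volume $\tO(t^{-3})$, and there we bound the covariance by $1$.

Both $\Gamma$ and $\Gamma_2$ have integral zero over all translates. Moreover, $\Gamma=G(x,x')+O(\ell/d^2)$ on $\{d\geq t\ell^2\}$. So the integrals over this region satisfy
\[
\int\Gamma=\tO(t^{-2}),\quad\int\Gamma_2=\tO(t^{-3}),\quad\int\Gamma^2=Z+\tO(t^{-1}),\quad\int\eps^3=\tO(t^{-3}).
\]
The average of $q(K\cup K')-q(K)q(K')$ is therefore $2Zt^2\lambda^2\lambda'^2q(K)q(K')+\tO(t^{-3})$. Integrating against $\mathsf m\otimes\mathsf m$ and using \eqref{mom}, we get
\begin{equation}\label{V}
\Var\cT=2Zt^2(6At^{-4})^2+\tO(t^{-7}).
\end{equation}

\step4 Fix a real trigonometric polynomial $f$ of mean zero, and put $\theta=t^{-1/2}$. Let $\P^f$ be the probability measure with density proportional to $\exp(\theta\int_0^tf(\beta(b))\,db)$.

By regular perturbation theory, $\mathcal H=-\Delta-\theta f$ has lowest eigenvalue $\lambda_0=-\theta^2\langle f,Gf\rangle+O(\theta^3)$. Its eigenfunction, normalised in $L^2$, is $\phi=1+\theta Gf+O(\theta^2)$ in $C^1$. By the Feynman--Kac formula,
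\begin{equation}\label{mgf}
\E_M\exp\Big(\theta\int_0^tf(\beta)\Big)=e^{-t\lambda_0}\Big[\Big(\int\phi\Big)^2+O(e^{-ct})\Big]\to e^{\langle f,Gf\rangle}.
\end{equation}

With Dirichlet conditions on $K$, write the lowest eigenvalue of $\mathcal H$ as $\lambda_0+\lambda_\theta$, where $0\leq\lambda_\theta\leq C\theta$. Write the eigenfunction as $\phi-\omega$ with $\omega\perp\phi$. As in Lemma~\ref{eig},
\[
(\mathcal H-\lambda_0-\lambda_\theta)(\phi-\omega)=-\mathsf n
\]
for a measure $\mathsf n\geq0$ on $K$ of finite energy. Let $|\mathsf n|$ be its mass. Then
\[
\lambda_\theta=\int\phi\,d\mathsf n,\qquad-\Delta\omega=\mathsf n-\lambda_\theta\phi+(\theta f+\lambda_0+\lambda_\theta)\omega.
\]
Now $G$ maps $L^2$ to $L^\infty$, $G\phi=O(\theta)$, and $\int\omega=\int\omega(1-\phi)=O(\theta\|\omega\|_2)$. Hence $\|\omega-G\mathsf n\|_\infty\leq C\theta(\|\omega\|_2+|\mathsf n|)$. It follows that $\|\omega\|_2\leq C|\mathsf n|$ and $\omega=G\mathsf n+O(\theta|\mathsf n|)$.

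On $K$ we have $\omega=\phi=\phi(x)+O(\theta\ell)$ q.e. Integrating against $\nu$ gives
\[
\phi(x)+O(\theta\ell)=|\mathsf n|\big(1/\lambda+O(\theta)\big).
\]
Thus $\lambda_\theta=\lambda\phi(x)^2+O(\theta\ell^2)$, $\|\omega\|_2=O(\ell)$ and $\int\omega=O(\theta\ell)$. The eigenfunction expansion now yields
\[
\P^f(T_K>t)=e^{-t\lambda\phi(x)^2}+\tO(t^{-3/2}).
\]

We have $\int(\phi^2-1)=0$ and $\int(\phi^2-1)^2=4\theta^2\|Gf\|_2^2+O(\theta^3)$. So the average of $\P^f(T_K>t)-q(K)$ over translates of $K$ is $2t\lambda^2e^{-t\lambda}\|Gf\|_2^2+\tO(t^{-3/2})$. By \eqref{mgf}, the density of $\P^f$ is bounded in $L^2$, so the truncation of Step~1 remains negligible. With \eqref{mom} we conclude that
\begin{equation}\label{tilt}
t^3\big(\E^f\cT-\E_M\cT\big)\to12A\,\|Gf\|_2^2.
\end{equation}

\step5 Let $(f_j)$ be real orthonormal eigenfunctions for $(\mu_j)$. Put
\[
\xi_j(t)=\Big(\frac{\mu_j}{2t}\Big)^{1/2}\int_0^tf_j(\beta(b))\,db,\qquad Y_t=t^3(\cT-\E_M\cT).
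\]
By \eqref{mgf}, the $\xi_j(t)$ converge jointly to independent standard normal variables $\xi_j$, together with their exponential moments. By \eqref{V}, $Y_t$ is bounded in $L^2$.

Let $(Y,\xi)$ be any subsequential limit in law. For a finitely supported sequence $(a_j)$, take $f=\sum_ja_j\sqrt{\mu_j/2}\,f_j$ in \eqref{tilt}. By uniform integrability,
\[
\E\Big[Y\exp\sum_j\big(a_j\xi_j-\tfrac12a_j^2\big)\Big]=6A\sum_j\frac{a_j^2}{\mu_j}.
\]
The variable $Y_*=6A\sum_j(\xi_j^2-1)/\mu_j$ satisfies the same identities. These exponentials span a dense subspace of $L^2(\sigma(\xi))$, so $\E[Y\mid\xi]=Y_*$. On the other hand, \eqref{V} and Fatou's lemma give $\E Y^2\leq72A^2Z=\E Y_*^2$. Hence $Y=Y_*$. Together with Step~1, this proves the theorem.
\end{proof}

\end{document}
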